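\documentclass[letterpaper]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\let\epsilon\varepsilon
\let\phi\varphi
\let\emptyset\varnothing
\newcommand{\id}{\mathrm{id}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TWO}{\mathbf{2}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\tri}{\boldsymbol{t}}
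\newcommand{\OM}{\boldsymbol{\Omega}}
\newcommand{\cOM}{\Omega_{\square}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\Seq}{\boldsymbol{S}}
\newcommand{\tSz}{t_{\mathrm{Sz}}}
\newcommand{\fSz}{f_{\mathrm{Sz}}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Szczarba map via transition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a twisting function on a \(1\)-reduced simplicial set~\(X\) with values
  in~\(G\), Szczarba's operators define a morphism of simplicial monoids from
  the triangulated cubical cobar construction of~\(X\) to~\(G\), which induces
  the Szczarba map on chains. We give a short and direct proof of this theorem
  of Minichiello--Rivera--Zeinalian and Franz. The morphism is written as a
  product of transition functions, and its compatibility with the cubical
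  structure comes down to a telescoping product.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simplicial group~\(G\), a \(1\)-reduced simplicial set~\(X\) and a twisting
function \(\tau\colon X_{>0}\to G\). To each \((n+1)\)-simplex~\(x\in X\),
Szczarba~\cite{Szczarba} assigned \(n!\)~simplices \(\Sz_{\ii}x\in G_{n}\) by a
recursive rule. Their signed sums form a twisting cochain~\(\tSz\) on normalized
chains. The corresponding morphism of differential graded algebras
\begin{equation}
  \label{eq:fSz}
  \fSz\colon\OM\,C(X)\to C(G),
  \qquad
  \gen{x_{1}|\dots|x_{k}}\mapsto\tSz(x_{1})\cdots\tSz(x_{k})
\end{equation}
is called the \emph{Szczarba map}. Its domain, the cobar construction of~\(C(X)\),
is the chain complex of a cubical monoid~\(\cOM X\) in which \(x\) appears as an
\(n\)-cube. Passing to the triangulation~\(\TT\cOM X\) cuts this cube into
\(n!\)~simplices; we write \(\tri\) for the resulting map on chains.
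The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Minichiello--Rivera--Zeinalian, Franz]
  \label{thm:intro}
  There is a morphism of simplicial monoids \(f\colon\TT\cOM X\to G\) that takes
  the \(n!\)~simplices just mentioned to the simplices~\(\Sz_{\ii}x\).
  The Szczarba map factors as
  \begin{equation*}
    \OM\,C(X)\cong C(\cOM X)\xrightarrow{\;\tri\;}C(\TT\cOM X)\xrightarrow{C(f)}C(G).
  \end{equation*}
\end{theorem}

See Theorem~\ref{thm:main} for the exact formulation. The first two maps in this
factorization are known to be morphisms of coalgebras, compare
\cite[Props.~5.2~\&~8.1]{Franz:cubical}, and the third one comes from a simplicial
map. As observed in~\cite{MRZ}, one therefore recovers the following result
from~\cite{Franz:comult}.

\begin{corollary}
  The Szczarba map is comultiplicative.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{thm:intro}.
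Minichiello--Rivera--Zeinalian \cite{MRZ,MRZ:detailed} start from a morphism of
cosimplicial simplicial categories due to Hinich \cite[Sec.~2.6.1]{Hinich}. They
extend it by colimits to the rigidification of~\(X\) and describe it by recursively
defined operators. These then have to be compared with Szczarba's, and the
rigidification has to be identified with a triangulation, which rests on the theory
of necklaces \cite[Prop.~5.3]{RiveraZeinalian}. Franz~\cite{Franz:cubical} instead
glues the simplices~\(\Sz_{\ii}x\) together. His argument takes as input the formulas
for their faces \cite[Lemma~6]{HessTonks} and degeneracies
\cite[Prop.~B.2]{Franz:comult} and translates the recursions in them into statements
about permutations.

Our proof consists in writing down \(f\) on all simplices at once. An \(m\)-simplex
in the cube of~\(x\) is a chain \(A_{0}\supseteq\dots\supseteq A_{m}\) of subsets
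of~\(\{0,\dots,n+1\}\) containing \(0\) and~\(n+1\). We send it to
\begin{equation}
  \label{eq:intro}
  \prod_{j=0}^{n}\tau\bigl(x(j,\nu_{j}A_{0},\dots,\nu_{j}A_{m})\bigr)^{-1}\,
  \tau\bigl(x(j+1,\nu_{j}A_{0},\dots,\nu_{j}A_{m})\bigr),
\end{equation}
where \(\nu_{j}A\) is the least element of~\(A\) greater than~\(j\). Each of the
\(n+1\) quotients is simplicial because the twists in its two terms cancel, and
naturality in~\(x\) holds because such quotients telescope
(Section~\ref{sec:transition}). Szczarba's recursion merely lists the
numbers~\(\nu_{j}A_{t}\) one after the other (Section~\ref{sec:szczarba}). The theorem
then follows from the defining relations of~\(\cOM X\)
(Sections~\ref{sec:cobar} and~\ref{sec:main}). We need neither simplicial categories
nor a gluing argument, and we use nothing about the Szczarba operators except their
definition.

Several ingredients are borrowed. Describing cubes by subsets is standard for
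Cordier's homotopy coherent nerve~\cite{Cordier}. Up to notation, the
maps~\(\nu_{j}\) are the components of Hinich's morphism, and the insight that this
morphism lies behind Szczarba's formulas belongs to Minichiello--Rivera--Zeinalian.
Transition functions for simplicial bundles are classical, \emph{cf.}~\cite[\S 19]{May}.
What we add is the telescoping form~\eqref{eq:intro} and the direct argument it permits.
For a different twisting cochain, which avoids inverses, see Cai~\cite{Cai}.

\section{Preliminaries}

Chains are normalized and have coefficients in a commutative ring with unit.
We set \([n]=\{0,\dots,n\}\). In a product of group elements the index increases from
left to right.

\subsection{Simplicial sets}

The \(m\)-simplices in the nerve of a poset are the weakly increasing sequences
\(a=(a_{0},\dots,a_{m})\); the operator~\(d_{k}\) omits~\(a_{k}\), and \(s_{k}\)
repeats it. An order-preserving map induces a simplicial map of nerves, which we denote
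by the same symbol. The nerve of~\(\{p,\dots,q\}\) is written~\(\Delta^{[p,q]}\).

For \(x\in X_{N}\), let \(a\mapsto x(a)\) be the simplicial map \(\Delta^{[0,N]}\to X\)
with \(x(0,\dots,N)=x\). If \(\phi\colon[M]\to[N]\) is order-preserving, then
\((\phi^{*}x)(a)=x(\phi a)\). For \(j\le a_{0}\) we abbreviate \((j,a_{0},\dots,a_{m})\)
to~\((j,a)\).

A \emph{twisting function} consists of maps \(\tau\colon X_{m+1}\to G_{m}\), \(m\ge0\),
such that
\begin{equation}
  \label{eq:twisting}
  \begin{aligned}
    d_{0}\,\tau(x)&=\tau(d_{0}x)^{-1}\,\tau(d_{1}x), &\qquad
    d_{k}\,\tau(x)&=\tau(d_{k+1}x)\quad\text{for \(k\ge1\),}\\
    \tau(s_{0}x)&=1, &
    s_{k}\,\tau(x)&=\tau(s_{k+1}x)\quad\text{for \(k\ge0\).}
  \end{aligned}
\end{equation}

For a \(k\)-simplex~\(y\) and an \(l\)-simplex~\(z\), the shuffle map is given by
\begin{equation}
  \label{eq:shuffle}
  \nabla(y\otimes z)=\sum(-1)^{(\alpha,\beta)}\,
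  \bigl(s_{\beta_{l}-1}\cdots s_{\beta_{1}-1}\,y,\;
  s_{\alpha_{k}-1}\cdots s_{\alpha_{1}-1}\,z\bigr).
\end{equation}
The sum is over all permutations
\((\alpha_{1},\dots,\alpha_{k},\beta_{1},\dots,\beta_{l})\) of~\((1,\dots,k+l)\) with
\(\alpha\) and~\(\beta\) increasing, each taken with its sign. The product in~\(C(G)\)
is \(\nabla\) followed by the map induced by the multiplication of~\(G\).

\subsection{Simplicial cubes}

Let \(\TWO=\{0<1\}\), and let \(\II^{n}\) be the nerve of the poset~\(\TWO^{n}\).
A permutation~\(\pi\in S_{n}\) determines the \(n\)-simplex~\(u_{\pi}\in\II^{n}\) that
starts at~\((0,\dots,0)\) and raises the coordinate~\(\pi(t)\) in its \(t\)-th step.
These are the maximal chains in~\(\TWO^{n}\), so every simplex of~\(\II^{n}\) arises
from some~\(u_{\pi}\) by a simplicial operator. We recall that the chains
\begin{equation}
  \label{eq:e}
  e_{n}=\sum_{\pi\in S_{n}}\sgn(\pi)\,u_{\pi}\in C(\II^{n})
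  \qquad\text{satisfy}\qquad
  \nabla(e_{k}\otimes e_{l})=e_{k+l}.
\end{equation}
Indeed, the simplex indexed by~\((\alpha,\beta)\) in~\(\nabla(u_{\rho}\otimes u_{\rho'})\)
is~\(u_{\pi}\), where \(\pi(\alpha_{r})=\rho(r)\) and \(\pi(\beta_{r})=k+\rho'(r)\).
Each \(\pi\in S_{k+l}\) occurs exactly once in this way, and
\(\sgn(\pi)=(-1)^{(\alpha,\beta)}\sgn(\rho)\sgn(\rho')\).

\subsection{Cubical sets}

Our conventions are those of~\cite{Franz:cubical}. The cube category has the
objects~\(\TWO^{n}\), \(n\ge0\). It is generated by three kinds of order-preserving maps:
\(\delta^{\epsilon}_{i}\) inserts \(\epsilon\in\TWO\) as \(i\)-th coordinate,
\(\sigma_{i}\) forgets the \(i\)-th coordinate, and \(\gamma_{i}\) replaces the
coordinates \(i\) and~\(i+1\) by their minimum. A \emph{cubical set}~\(Y\) is a
contravariant set-valued functor on this category. The generators act as
faces~\(d^{\epsilon}_{i}\), degeneracies~\(s_{i}\) and connections~\(\gamma_{i}\).
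A \emph{cubical monoid} in addition has an associative product
\(Y_{k}\times Y_{l}\to Y_{k+l}\) with unit \(1\in Y_{0}\) such that
\begin{equation}
  \label{eq:product-rule}
  (\lambda\times\mu)^{*}(y\,z)=(\lambda^{*}y)(\mu^{*}z)
\end{equation}
for all morphisms \(\lambda\) and~\(\mu\) of the cube category.

The \emph{triangulation} of~\(Y\) is the simplicial set
\begin{equation}
  \label{eq:triangulation}
  \TT Y=\Bigl(\,\bigsqcup_{n\ge0}Y_{n}\times\II^{n}\Bigr)\Bigm/
  (\lambda^{*}y,u)\sim(y,\lambda u),
\end{equation}
with classes denoted by~\([y,u]\). For a cubical monoid it is a simplicial monoid via
\([y,u]\,[z,v]=[y\,z,(u,v)]\). In the cubical chain complex~\(C(Y)\) the images of
degeneracies and connections are divided out, and \(\tri\colon C(Y)\to C(\TT Y)\) is
defined on~\(y\in Y_{n}\) by
\begin{equation}
  \label{eq:t}
  \tri(y)=\sum_{\pi\in S_{n}}\sgn(\pi)\,[y,u_{\pi}].
\end{equation}

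\section{Transition functions}
\label{sec:transition}

In this section and the next, \(X\) need not be \(1\)-reduced.
Let \(x\in X_{N}\). For \(0\le i\le j\le N\) we define the \emph{transition function}
\begin{equation}
  g^{x}_{i,j}\colon\Delta^{[j,N]}\to G,
  \qquad
  a\mapsto\tau\bigl(x(i,a)\bigr)^{-1}\,\tau\bigl(x(j,a)\bigr).
\end{equation}
Cancelling adjacent terms, we see that
\begin{equation}
  \label{eq:telescope}
  g^{x}_{i,j}(a)=\prod_{i\le k<j}g^{x}_{k,k+1}(a).
\end{equation}

\begin{lemma}
  \label{thm:g}
  The map~\(g^{x}_{i,j}\) is simplicial.
\end{lemma}

\begin{proof}
  By~\eqref{eq:twisting}, the map \(a\mapsto\tau(x(i,a))\) commutes with all face and
  degeneracy operators except~\(d_{0}\), for which
  \begin{equation}
    d_{0}\,\tau\bigl(x(i,a)\bigr)=\tau\bigl(x(a)\bigr)^{-1}\,\tau\bigl(x(i,d_{0}a)\bigr).
  \end{equation}
  The extra factor does not depend on~\(i\), so it cancels in~\(d_{0}\,g^{x}_{i,j}(a)\).
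\end{proof}

For \(p\le q\), consider the sets of integers with minimum~\(p\) and maximum~\(q\),
ordered by reverse inclusion. Let \(P_{p,q}\) be the nerve of this poset.
For \(p\le j<q\), the number
\begin{equation}
  \nu_{j}A=\min\{\,r\in A\mid r>j\,\}
\end{equation}
can only grow if \(A\) shrinks. We thus get a simplicial map
\(\nu_{j}\colon P_{p,q}\to\Delta^{[j+1,q]}\). For \(0\le p\le q\le N\) we now set
\begin{equation}
  \label{eq:F}
  F_{x}\colon P_{p,q}\to G,
  \qquad
  u\mapsto\prod_{p\le j<q}g^{x}_{j,j+1}(\nu_{j}u).
\end{equation}
As a pointwise product of simplicial maps, \(F_{x}\) is simplicial.

Taking unions of sets gives a map \(P_{p,q}\times P_{q,r}\to P_{p,r}\), and taking
images under an order-preserving map~\(\phi\) gives a map
\(P_{p,q}\to P_{\phi(p),\phi(q)}\).

\begin{proposition}
  \label{thm:F}
  Let \(x\in X_{N}\).
  \begin{enumroman}
  \item\label{F:union} For \(0\le p\le q\le r\le N\) and
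    \((u,v)\in P_{p,q}\times P_{q,r}\) we have
    \begin{equation*}
      F_{x}(u\cup v)=F_{x}(u)\,F_{x}(v).
    \end{equation*}
  \item\label{F:natural} For an order-preserving map \(\phi\colon[M]\to[N]\),
    \(0\le p\le q\le M\) and \(u\in P_{p,q}\) we have
    \begin{equation*}
      F_{\phi^{*}x}(u)=F_{x}(\phi u).
    \end{equation*}
  \end{enumroman}
\end{proposition}

\begin{proof}
  The first claim holds because \(\nu_{j}(u\cup v)\) equals \(\nu_{j}u\) for \(j<q\) and
  \(\nu_{j}v\) for \(j\ge q\).

  For the second, let \(p\le j<q\) and \(\phi(j)\le k<\phi(j+1)\). Then \(\phi(r)>k\) is
  equivalent to \(r>j\), so that \(\phi\,\nu_{j}u=\nu_{k}\,\phi u\).
  Hence \eqref{eq:telescope} gives
  \begin{equation}
    g^{\phi^{*}x}_{j,j+1}(\nu_{j}u)
    =g^{x}_{\phi(j),\phi(j+1)}(\phi\,\nu_{j}u)
    =\prod_{\phi(j)\le k<\phi(j+1)}g^{x}_{k,k+1}(\nu_{k}\,\phi u),
  \end{equation}
  where all terms are~\(1\) if \(\phi(j)=\phi(j+1)\). Now take the product over~\(j\).
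\end{proof}

From now on we identify \(\II^{n}\) with~\(P_{0,n+1}\) through the isomorphism of posets
\begin{equation}
  \label{eq:identification}
  (b_{1},\dots,b_{n})\mapsto\{0,n+1\}\cup\{\,i\mid b_{i}=0\,\}.
\end{equation}
Each \(x\in X_{n+1}\) then gives a simplicial map \(F_{x}\colon\II^{n}\to G\), namely
the one displayed in~\eqref{eq:intro}.

\section{The Szczarba operators}
\label{sec:szczarba}

We take the definition from~\cite[Def.~5]{HessTonks}. Let \(\Seq_{n}\) be the set of
integer sequences \(\ii=(i_{1},\dots,i_{n})\) with \(0\le i_{t}\le n-t\), and put
\(\ii'=(i_{2},\dots,i_{n})\). For a simplicial operator~\(D\), the derived
operator~\(D'\) is obtained by raising the index of each face and degeneracy by~\(1\).
On sequences this means
\begin{equation}
  \label{eq:derived}
  D'(j,a)=(j,Da).
\end{equation}
For \(\ii\in\Seq_{n}\) and \(0\le j\le n\), the operator~\(D_{\ii,j}\) from
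\((n-j)\)-simplices to \(n\)-simplices is defined by \(D_{\emptyset,0}=\id\) and
\begin{equation}
  \label{eq:D}
  D_{\ii,j}=\begin{cases}
    D'_{\ii',j}\,s_{0}\,d_{i_{1}-j} & \text{if \(j<i_{1}\),}\\
    D'_{\ii',j} & \text{if \(j=i_{1}\),}\\
    D'_{\ii',j-1}\,s_{0} & \text{if \(j>i_{1}\).}
  \end{cases}
\end{equation}
For \(x\in X_{n+1}\) one sets
\begin{equation}
  \label{eq:Sz}
  \Sz_{\ii}x=\prod_{j=0}^{n}D_{\ii,j}\,\tau\bigl((d_{0})^{j}x\bigr)^{-1}.
\end{equation}

As in~\cite[Sec.~7]{Franz:cubical}, we match a permutation~\(\pi\in S_{n}\) with its
Lehmer code \(\ii\in\Seq_{n}\),
\begin{equation}
  \label{eq:Lehmer}
  i_{t}=\#\{\,s>t\mid\pi(s)<\pi(t)\,\},
\end{equation}
and write \(\Sz_{\pi}=\Sz_{\ii}\). Since \(i_{1}+\dots+i_{n}\) counts the inversions
of~\(\pi\), Szczarba's twisting cochain is given for \(x\in X_{n+1}\), \(n\ge1\), by
\begin{equation}
  \label{eq:tSz}
  \tSz(x)=\sum_{\ii\in\Seq_{n}}(-1)^{i_{1}+\dots+i_{n}}\Sz_{\ii}x
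  =\sum_{\pi\in S_{n}}\sgn(\pi)\,\Sz_{\pi}x.
\end{equation}
Its values in lower dimensions will play no role.

For a finite set~\(A\) of integers, let \(A^{>c}\) be the increasing sequence of its
elements greater than~\(c\).

\begin{lemma}
  \label{thm:D}
  Let \(\ii\in\Seq_{n}\), and let \(A_{0}=\{a_{0}<\dots<a_{n+1}\}\) be a set of integers.
  For \(1\le t\le n\), form \(A_{t}\) from~\(A_{t-1}\) by deleting the element that has
  exactly \(i_{t}+1\) predecessors. If \(0\le j\le n\) and \(a_{j}\le c<a_{j+1}\), then
  \begin{equation*}
    D_{\ii,j}\,A_{0}^{>c}=(\nu_{c}A_{0},\dots,\nu_{c}A_{n}).
  \end{equation*}
\end{lemma}

\begin{proof}
  For \(n=0\) both sides are~\((a_{1})\). For \(n\ge1\) the first element to be deleted
  is~\(a_{i_{1}+1}\). In the sequence \(A_{0}^{>c}=(a_{j+1},\dots,a_{n+1})\) it comes
  \(i_{1}-j\) places after the leading entry if \(j<i_{1}\), it is the leading entry if
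  \(j=i_{1}\), and it is absent if \(j>i_{1}\). In these three cases the sequence
  \((a_{j+1},A_{1}^{>c})\) therefore equals
  \begin{equation}
    s_{0}\,d_{i_{1}-j}\,A_{0}^{>c},
    \qquad
    A_{0}^{>c}
    \qquad\text{and}\qquad
    s_{0}\,A_{0}^{>c},
  \end{equation}
  respectively. Put \(k=j\) in the first two cases and \(k=j-1\) in the third, so that
  \(A_{1}\) has exactly \(k+1\) elements~\(\le c\). By \eqref{eq:D} and~\eqref{eq:derived},
  \begin{equation}
    D_{\ii,j}\,A_{0}^{>c}=D'_{\ii',k}\,(a_{j+1},A_{1}^{>c})
    =\bigl(\nu_{c}A_{0},\,D_{\ii',k}\,A_{1}^{>c}\bigr),
  \end{equation}
  and we conclude by induction on~\(n\).
\end{proof}

\begin{proposition}
  \label{thm:F-Sz}
  We have \(F_{x}(u_{\pi})=\Sz_{\pi}x\) for all \(x\in X_{n+1}\) and \(\pi\in S_{n}\).
\end{proposition}

\begin{proof}
  Write \(u_{\pi}=(A_{0},\dots,A_{n})\). Then \(A_{0}=[n+1]\), and \(A_{t}\) arises from
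  \(A_{t-1}=\{0,\pi(t),\dots,\pi(n),n+1\}\) by deleting~\(\pi(t)\), which has \(i_{t}+1\)
  predecessors there by~\eqref{eq:Lehmer}. Lemma~\ref{thm:D} with \(c=j\) thus gives
  \(\nu_{j}u_{\pi}=D_{\ii,j}\,w\) for \(w=(j+1,\dots,n+1)\). Because
  \(x(j,w)=(d_{0})^{j}x\) and \(\tau(x(j+1,w))=\tau(s_{0}\,x(w))=1\),
  Lemma~\ref{thm:g} implies
  \begin{equation}
    g^{x}_{j,j+1}(\nu_{j}u_{\pi})=D_{\ii,j}\,g^{x}_{j,j+1}(w)
    =D_{\ii,j}\,\tau\bigl((d_{0})^{j}x\bigr)^{-1}.
  \end{equation}
  So the products \eqref{eq:F} and~\eqref{eq:Sz} agree factor by factor.
\end{proof}

\begin{example}
  Since \(\nu_{j}u_{\pi}\) begins with~\(j+1\), the proposition says that
  \begin{equation}
    \Sz_{\pi}x=\prod_{j=0}^{n}\tau\bigl(x(j,\nu_{j}u_{\pi})\bigr)^{-1}.
  \end{equation}
  For the transposition~\(\pi\in S_{2}\) we have \(\ii=(1,0)\) and
  \(u_{\pi}=(0123,013,03)\), whence
  \begin{equation}
    \Sz_{(1,0)}x=\tau\bigl(x(0,1,1,3)\bigr)^{-1}\,\tau\bigl(x(1,2,3,3)\bigr)^{-1}\,
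    \tau\bigl(x(2,3,3,3)\bigr)^{-1},
  \end{equation}
  in agreement with~\cite[Example~5.1]{Franz:comult}.
\end{example}

\begin{remark}
  Let \(x\in X_{n}\) and \(\pi\in S_{n}\) with \(n\ge1\). By
  Propositions~\ref{thm:F}\,\ref{F:natural} and~\ref{thm:F-Sz}, the simplex
  \(\Sz_{\pi}s_{k}x\) is the image under~\(F_{x}\) of an \(n\)-simplex in~\(\II^{n-1}\),
  hence degenerate. This reproves that \eqref{eq:tSz} is well-defined on normalized
  chains \cite[App.~B]{Franz:comult}.
\end{remark}

\section{The cubical cobar construction}
\label{sec:cobar}

Assume again that \(X\) is \(1\)-reduced, and let \(*_{1}\) be its only \(1\)-simplex.
The cubical monoid~\(\cOM X\) is generated by one \(n\)-cube~\(\gen{x}\) for each
\(x\in X_{n+1}\), \(n\ge0\), subject to the relations
\begin{gather}
  \label{eq:rel-unit}
  \gen{*_{1}}=1,\\
  \label{eq:rel-s}
  s_{1}\gen{x}=\gen{s_{0}x},\qquad s_{n+1}\gen{x}=\gen{s_{n+1}x},\\
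  \label{eq:rel-d1}
  d^{1}_{i}\gen{x}=\gen{d_{i}x},\qquad\gamma_{i}\gen{x}=\gen{s_{i}x},\\
  \label{eq:rel-d0}
  d^{0}_{i}\gen{x}=\gen{x(0,\dots,i)}\,\gen{x(i,\dots,n+1)}
\end{gather}
for \(1\le i\le n\). That is, cubes~\(c_{x}\) in a cubical monoid~\(Y\) satisfying
these relations determine a unique morphism \(\cOM X\to Y\) with \(\gen{x}\mapsto c_{x}\).

Let us confirm that the model in~\cite[Sec.~8]{Franz:cubical} has this property. Its
cubes are words in formal degeneracies of the symbols~\(\gen{x}\). They are taken modulo
\eqref{eq:rel-unit}, \eqref{eq:rel-s}, the cubical identities among
degeneracies\footnote{In~\cite{Franz:cubical} formal degeneracies are recorded by index
  sets. We understand the cubical identities to be imposed on them, as they must be in a
  cubical set. For instance, \(s_{2}\gen{s_{0}x}=s_{1}s_{1}\gen{x}=\gen{s_{0}s_{0}x}\).}
and the rule \((s_{k+1}y)\,z=y\,(s_{1}z)\) for \(k\)-cubes~\(y\). Substitute \(c_{x}\)
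for~\(\gen{x}\) in each word. All these identifications hold in~\(Y\), the last one
by~\eqref{eq:product-rule}, so we get a well-defined multiplicative map. The structure
maps of the model are computed from \eqref{eq:rel-s}--\eqref{eq:rel-d0}, the cubical
identities and~\eqref{eq:product-rule}. Since the same rules hold in~\(Y\), the map is
cubical.

Let \(\UU G\) be the cubical monoid whose \(n\)-cubes are the simplicial maps
\(h\colon\II^{n}\to G\), with
\begin{equation}
  \label{eq:UG}
  (\lambda^{*}h)(u)=h(\lambda u)
  \qquad\text{and}\qquad
  (h\,h')(u,v)=h(u)\,h'(v).
\end{equation}
(The functor~\(\UU\) is the usual right adjoint of~\(\TT\).)

\begin{proposition}
  \label{thm:cubical}
  There is a morphism of cubical monoids \(\cOM X\to\UU G\), \(z\mapsto H_{z}\), such
  that \(H_{\gen{x}}=F_{x}\) for all \(x\in X_{>0}\).
\end{proposition}

\begin{proof}
  We check the relations for the maps \(F_{x}\colon\II^{n}\to G\), \(x\in X_{n+1}\).
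  If \(x=*_{1}\), then every simplex~\(x(j,a)\) lies in the image of~\(s_{0}\).
  Hence \(F_{x}=1\), which is~\eqref{eq:rel-unit}.

  Each of the four relations in \eqref{eq:rel-s} and~\eqref{eq:rel-d1} reads
  \(\lambda^{*}\gen{x}=\gen{\phi^{*}x}\) for a morphism~\(\lambda\) in the cube category
  and an order-preserving map~\(\phi\). Under the
  identification~\eqref{eq:identification}, \(\lambda\) is the map \(A\mapsto\phi(A)\).
  Indeed, for the injection \(\phi\colon[n]\to[n+1]\) missing~\(i\), this map inserts
  a~\(1\) as \(i\)-th coordinate. For the surjection \(\phi\colon[n+2]\to[n+1]\) with
  \(\phi(i)=\phi(i+1)\), the set~\(\phi(A)\) contains~\(i\) if and only if \(A\) contains
  \(i\) or~\(i+1\). This gives \(\gamma_{i}\) for \(1\le i\le n\). It gives \(\sigma_{1}\)
  for \(i=0\) and \(\sigma_{n+1}\) for \(i=n+1\), because \(A\) always contains \(0\)
  and~\(n+2\). All four relations therefore follow from
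  Proposition~\ref{thm:F}\,\ref{F:natural}.

  Finally, let \(\phi\colon[i]\to[n+1]\) be the inclusion and
  \(\psi\colon[n+1-i]\to[n+1]\) the shift by~\(i\). For
  \((u,v)\in\II^{i-1}\times\II^{n-i}\) we have \(\delta^{0}_{i}(u,v)=\phi u\cup\psi v\).
  By both parts of Proposition~\ref{thm:F},
  \begin{equation}
    F_{x}\bigl(\delta^{0}_{i}(u,v)\bigr)=F_{x}(\phi u)\,F_{x}(\psi v)
    =F_{x(0,\dots,i)}(u)\,F_{x(i,\dots,n+1)}(v),
  \end{equation}
  which is~\eqref{eq:rel-d0}.
\end{proof}

\section{The main result}
\label{sec:main}

We can now prove Theorem~\ref{thm:intro} in the form given
in~\cite[Thm.~9.1]{Franz:cubical}.

\begin{theorem}
  \label{thm:main}
  Suppose that \(\tau\) is a twisting function on a \(1\)-reduced simplicial set~\(X\)
  with values in a simplicial group~\(G\).
  \begin{enumroman}
  \item\label{main:1} There is a unique morphism of simplicial monoids
    \(f\colon\TT\cOM X\to G\) with
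    \begin{equation*}
      f\bigl[\gen{x},u_{\pi}\bigr]=\Sz_{\pi}x
    \end{equation*}
    for all \(n\ge0\), \(x\in X_{n+1}\) and \(\pi\in S_{n}\).
  \item\label{main:2} Under the identification \(\OM\,C(X)\cong C(\cOM X)\) one has
    \(C(f)\circ\tri=\fSz\).
  \end{enumroman}
\end{theorem}

Since \(X\) is \(1\)-reduced, the words \(\gen{x_{1}|\dots|x_{k}}\) in non-degenerate
simplices of dimension at least~\(2\) form a basis of~\(\OM\,C(X)\). The identification
in~\ref{main:2} sends such a word to the cube \(\gen{x_{1}}\cdots\gen{x_{k}}\).

\begin{proof}
  \ref{main:1}: Define \(f[z,u]=H_{z}(u)\). By Proposition~\ref{thm:cubical}
  and~\eqref{eq:UG} we have
  \begin{equation}
    \label{eq:H}
    H_{\lambda^{*}z}(u)=H_{z}(\lambda u),
    \qquad
    H_{yz}(u,v)=H_{y}(u)\,H_{z}(v),
    \qquad
    H_{1}=1.
  \end{equation}
  Thus \(f\) is well-defined, multiplicative and unital. It is simplicial because
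  each~\(H_{z}\) is so, and it has the required values by Proposition~\ref{thm:F-Sz}.

  Every cube of~\(\cOM X\) is a product of cubes~\(\lambda^{*}\gen{x}\). Hence every
  simplex of~\(\TT\cOM X\) is a product of simplices~\([\gen{x},u]\). As the~\(u_{\pi}\)
  generate~\(\II^{n}\), this shows uniqueness.

  \ref{main:2}: By~\eqref{eq:t}, the map \(C(f)\circ\tri\) sends an \(n\)-cube~\(z\)
  to~\(C(H_{z})(e_{n})\). It preserves the unit. For a \(k\)-cube~\(y\) and an
  \(l\)-cube~\(z\), formulas \eqref{eq:e} and~\eqref{eq:H} and the naturality of the
  shuffle map yield
  \begin{equation}
    C(H_{yz})(e_{k+l})=C(H_{yz})\,\nabla(e_{k}\otimes e_{l})
    =C(H_{y})(e_{k})\cdot C(H_{z})(e_{l}).
  \end{equation}
  So \(C(f)\circ\tri\) is multiplicative. For \(x\in X_{n+1}\) with \(n\ge1\), it sends
  \(\gen{x}\) to~\(\tSz(x)\) by part~\ref{main:1} and~\eqref{eq:tSz}. It therefore
  coincides with the map~\eqref{eq:fSz}.
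\end{proof}

\end{document}
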